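\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calS}{{\cal S}}

\begin{document}

\title{A Sharp Complexity Threshold for Global Least Squares\\ in Logistic Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the nonconvex least squares problem that arises in fitting the harvested logistic equation to $n$ observations. For given parameters, the canonical dual method solves it when a positivity condition holds. We show that, without any such condition, the complexity changes at the growth rate $r=1$. If $r\le1$, a trajectory that is globally optimal to $L$ binary digits, together with a dual certificate, can be computed in time $(n+L)^{O(\log n)}$ for arbitrary $L$-bit data. For every fixed $r>1$, the same task is NP-hard. An example shows that the canonical dual can have a gap even in the first range.

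\medskip\noindent
{\em Keywords:} logistic equation, least squares, global optimization, duality gap, dynamic programming, NP-hardness.
\end{abstract}

\section{Problems and Motivations}

A harvested population with logistic growth is commonly described by
\[
y_{t+1}=y_t+ry_t(1-y_t)-C_t/K+E_t .
\]
Here $y_t$ is the biomass as a fraction of the carrying capacity $K$, $r$ is the growth rate, $C_t$ is the catch and $E_t=E_t(\by)$ is the process error. One observes an index $I_t\approx qKy_t$. Penalizing both errors, Ruan and Gao (2012) arrived at the problem
\[
(\calP):\qquad \min_{\by\in[0,1]^n}\Big\{P(\by)=\sum_{t=1}^n\Big(qy_t-\frac{I_t}{K}\Big)^2+\frac\alpha2\sum_{t=1}^{n-1}E_t(\by)^2\Big\},\qquad n\ge2 .
\]
They use the open box, which gives the same infimum. As in their theorems, the parameters $q,K,r,\alpha>0$ and the real data $I_t,C_t$ are given. Their main result identifies a global minimizer if the canonical dual function has a critical point in a certain positive definite region. It gives no information when that region contains no critical point.

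Later papers on canonical duality regard such least squares problems as NP-hard in general (Gao, Ruan and Latorre, 2014) and conjecture, for a related initial value problem, that hardness corresponds to chaos (Latorre and Gao, 2015). We know of no hardness proof for $(\calP)$. The closest rigorous results are due to Del Pia and Khajavirad (2026). They minimize box-constrained quadratics on forests in strongly polynomial time, by bounding the number of pieces of the value functions, and they prove that general quartics on a path are strongly NP-hard. Neither result covers $(\calP)$, a quartic on a path whose cubic and quartic coefficients are fixed by the model.

Unconditional algorithms come from discretization. They include dynamic programming on a grid, linear programs for bounded treewidth (Bienstock and Mu\~noz, 2018) and, for $r\le1$, continuous submodular minimization (Bach, 2019; Axelrod, Liu and Sidford, 2020). Their cost bounds for accuracy $\epsilon$ are polynomial in $1/\epsilon$, hence exponential in the number of correct digits.

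Our goal is to decide when this exponential cost can be avoided. Let all inputs be rational, and let $L$ bound the binary length of each of $q,K,r,\alpha,I_t,C_t,\epsilon$. We prove the following.
\begin{enumerate}
\item If $r\le1$, then $(\calP)$ can be solved within $\epsilon$, with a certificate, in $(n+L)^{O(\log n)}$ bit operations for all data (Theorem \ref{main}).
\item For every fixed $r>1$ and all fixed $q,K,\alpha$, computing the minimum within $\epsilon$ is NP-hard (Theorem \ref{hard}).
\end{enumerate}
Section 2 recalls the duality that we need. Sections 3 and 4 prove the two results. Section 5 gives examples, and Section 6 concludes.

\section{Duality and value functions: A brief review}

The canonical dual method uses the total complementary function
\begin{equation}\label{xi}
\Xi(\by,\varsigma,\sigma)=\sum_{t=1}^n\Big[\Big(qy_t-\frac{I_t}K\Big)^2+\sigma_ty_t(y_t-1)\Big]+\sum_{t=1}^{n-1}\Big[\varsigma_tE_t(\by)-\frac{\varsigma_t^2}{2\alpha}\Big].
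\end{equation}
Let $\calS_a^+$ be the set of multipliers for which $\sigma\ge0$ and $\Xi$ is strictly convex in $\by$. On this set $P^d=\min_{\by\in\mathbb R^n}\Xi$ is a concave lower bound for $\min P$. The bound is exact at a critical point, but Section 5 shows that a gap can occur.

It is convenient to put $z_t=(1+r)/2-ry_t$, which ranges over
\[
Z=[z_-,z_+]=\Big[\frac{1-r}2,\frac{1+r}2\Big].
\]
Substitution gives $P=\alpha F/(2r^2)$, where
\begin{gather}
F(\bz)=\beta\sum_{t=1}^n(z_t-b_t)^2+\sum_{t=1}^{n-1}(z_{t+1}-z_t^2-d_t)^2,\label{F}\\
\beta=\frac{2q^2}\alpha,\qquad b_t=z_+-\frac{rI_t}{qK},\qquad d_t=\frac{1-r^2}4+\frac{rC_t}K.\label{data}
\end{gather}
Introduce a dummy variable $z_0$ and write $F=\sum_{t=0}^{n-1}h_t(z_t,z_{t+1})$, with
\[
h_0(u,v)=\beta(v-b_1)^2,\qquad h_t(u,v)=\beta(v-b_{t+1})^2+(v-u^2-d_t)^2\quad(t\ge1).
\]
The value functions of Bellman (1957) are defined by
\[
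W_0=0,\qquad W_{t+1}=\calB_tW_t,\qquad (\calB_tf)(v)=\inf_{u\in Z}\{f(u)+h_t(u,v)\}.
\]
Then $\min F=\min W_n$, and $\calB_t$ is nonexpansive in the uniform norm.

A gap-free dual is obtained by replacing scalar multipliers with functions. For bounded functions $\phi_1,\dots,\phi_n$ on $Z$ and $\phi_0=0$, let
\[
F^d(\phi)=\inf_Z\phi_n+\sum_{t=0}^{n-1}\inf_{u,v\in Z}\{\phi_t(u)+h_t(u,v)-\phi_{t+1}(v)\}.
\]
This functional is concave, and telescoping gives $F^d(\phi)\le\min F$. The recursion for $W_t$ gives
\begin{equation}\label{dual}
\max_t\|\phi_t-W_t\|_\infty\le\delta\quad\Longrightarrow\quad F^d(\phi)\ge\min F-2n\delta .
\end{equation}
All this is classical. The difficulty is to find such $\phi_t$ with a short description when $\delta$ is exponentially small.

If $r\le1$, then $Z\subset[0,1]$ and $\partial_u\partial_vh_t=-4u\le0$ for $t\ge1$. Thus every $h_t$ is submodular. We use two results of Topkis (1978) on continuous functions over compact boxes.
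\begin{itemize}
\item[(T1)] Minimizing over some of the variables preserves submodularity.
\item[(T2)] If $H(p',\xi)-H(p,\xi)$ is nonincreasing in the scalar $\xi$ whenever $p\le p'$ componentwise, then the least minimizer of $H(p,\cdot)$ is nondecreasing in $p$.
\end{itemize}

\section{Global Solution of Problem $(\calP)$ for $r\le1$}

We first show that $W_t$ is close to a piecewise polynomial with few pieces, and then compute such a function. The proof halves the time interval repeatedly, as in the bound of Gusfield (1980) for parametric shortest paths. It combines the ordering of minimizers, familiar from Aubry and Le Daeron (1983), with coverings by analytic charts in the spirit of Yomdin (2008). The key point is that a nearly constant mixed derivative survives the elimination of a variable.

For a compact interval $J$, let $\hat J$ be the closed complex disc with the same centre and radius $2|J|$. Note that $J\subset J'$ implies $\hat J\subset\hat J'$. A function $G$ is an {\em $(\eta,M)$-model} on $U\times V$ if it is holomorphic near $\hat U\times\hat V$, is real on $U\times V$, and satisfies
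\[
|G|\le M,\qquad G_{uv}=-\tau e^{\omega(u,v)},\qquad|\omega|\le\eta\qquad\text{on }\hat U\times\hat V
\]
for some constant $\tau\ge0$. A model remains a model on every subrectangle.

A {\em chain} is a finite sequence in $\mathbb R^2$ that is nondecreasing in both coordinates. A {\em run} is a set of consecutive terms, and its {\em span} is the smallest axis-parallel rectangle containing it. Degenerate rectangles are allowed.

\begin{lem}[Elimination]\label{elim}
Let $0<\eta\le1/10$ and $0<\varepsilon\le1\le M$. Let $G_1$ and $G_2$ be $(\eta,M)$-models on $U\times X$ and $X\times V$, and put
\[
S(u,v)=\min_{\xi\in X}\{G_1(u,\xi)+G_2(\xi,v)\}.
\]
Every chain in $U\times V$ splits into $O(\eta^{-1}\log^3(2M/\varepsilon))$ runs such that, on the span of each run, $S$ is within $\varepsilon$ of a $(3\eta,3M)$-model.
\end{lem}

\begin{proof}
If $X$ is a point, then $G_1+G_2$ is a model with $\tau=0$. Otherwise rescale so that $X=[-1,1]$ and $\hat X=\{|\xi|\le4\}$. Let $\tau_i,\omega_i$ belong to $G_i$. Cauchy's estimate at the centres gives $\tau_1|U|+\tau_2|V|\le M$.

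{\em Step 1: confining the critical points.} Let $D\ge8$ be the least even integer with $M2^{-D}\le\varepsilon/2$. For $p=(u,v)$, put
\[
H(p,\xi)=G_1(u,\xi)+G_2(\xi,v)+M(\xi/2)^D,\qquad g_p(\xi)=\partial_\xi H(p,\xi).
\]
It suffices to approximate $\tilde S(p)=\min_XH(p,\cdot)$ within $\varepsilon/2$.

Let $\Omega=\{|\xi|<3\}$. On its closure, the first two $\xi$-derivatives of $G_1+G_2$ are bounded by $2M$ and $4M$. On its boundary, the first two derivatives of $M(\xi/2)^D$ exceed $60M$ in modulus. Let $p\in\hat U\times\hat V$ and $|w|<M$. By Rouch\'e's theorem, $g_p-w$ has $D-1$ zeros in $\Omega$ and $g_p'$ has $D-2$, and neither vanishes on the boundary. At a zero of $g_p$ in $\Omega$ we have $(D/2)|\xi/2|^{D-1}\le2$, so $|\xi|\le2$. Moreover,
\begin{equation}\label{3M}
|H(p,\xi)|\le3M\qquad(|\xi|\le2).
\end{equation}
Since $\partial_ug_p=-\tau_1e^{\omega_1}$ and $\partial_vg_p=-\tau_2e^{\omega_2}$, we also have
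\begin{equation}\label{lip}
|g_{p'}-g_p|\le e^\eta(\tau_1|u'-u|+\tau_2|v'-v|)\qquad\text{on }\hat X .
\end{equation}
Both derivatives have nonpositive real part. For real $p$, (T2) therefore shows that the least minimizer $\xi(p)$ of $H(p,\cdot)$ on $X$ is nondecreasing.

{\em Step 2: motion of the critical values.} Join consecutive points of the chain by segments, and put $\sigma=\tau_1u+\tau_2v$. Along this path $\sigma$ is nondecreasing, and by (\ref{lip}) the function $g_p$ depends only on $\sigma$. Denote it by $g_\sigma$. On a segment where $\sigma$ increases, $-\partial_\sigma g_\sigma$ is a convex combination of $e^{\omega_1}$ and $e^{\omega_2}$. Hence $\operatorname{Re}\partial_\sigma g_\sigma\le-1/2$ on $\Omega$.

The power sums of the zeros of $g'_\sigma$ in $\Omega$ are contour integrals over $\partial\Omega$. These zeros are thus the roots of a monic polynomial whose coefficients are analytic in $\sigma$ near each closed segment. Such roots can be labelled as continuous functions $c_1(\sigma),\dots,c_{D-2}(\sigma)$ that are analytic outside a finite set (Kato, 1976, Ch.~II, \S\S1.1, 5.2). Outside that set, the critical values $w_j=g_\sigma(c_j)$ satisfy $dw_j/d\sigma=(\partial_\sigma g_\sigma)(c_j)$. So $\operatorname{Re}w_j$ decreases at rate at least $1/2$. If $\sigma_j$ minimizes $|\operatorname{Re}w_j|$, it follows that
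\begin{equation}\label{crit}
|w_j(\sigma)|\ge\varrho(\sigma):=\tfrac12\min_i|\sigma-\sigma_i|\qquad\text{for all }j .
\end{equation}
Note that $\varrho\le M/2$.

Put $\theta=\eta/20$. Using lengths that grow geometrically away from the points $\sigma_j$, divide the range of $\sigma$ into $O(D\theta^{-1}\log(2M/\varepsilon))$ intervals $J$, each of which satisfies
\[
|J|\le\varepsilon/6\qquad\text{or}\qquad|J|\le\theta\min_J\varrho .
\]
Split the chain according to these intervals, and also according to whether $\xi(p)=-1$, $|\xi(p)|<1$ or $\xi(p)=1$. Consider one run, with first point $p_0$, interval $J$ and span $U'\times V'$. Then $\tau_1|U'|+\tau_2|V'|\le|J|$.

{\em Step 3: runs on which $\xi$ can be frozen.} By (\ref{3M}), $H(p,\xi(p_0))$ is a model with $\tau=0$. If $\xi(p)=1$ throughout the run, or $\xi(p)=-1$ throughout, this model equals $\tilde S$ on the span by monotonicity. If $|J|\le\varepsilon/6$, the optimality of $\xi(p_0)$ and (\ref{lip}) give, on the span,
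\[
0\le H(p,\xi(p_0))-\tilde S(p)\le\int_{-1}^1|g_p-g_{p_0}|\,d\xi\le3|J|\le\varepsilon/2 .
\]

{\em Step 4: the remaining runs.} Now $\xi(p)$ is interior on the whole span, and $|J|\le\theta\varrho$ with $\varrho=\varrho(\sigma(p_0))$. Write $g=g_{p_0}$ and $B=\{|w|<\varrho\}$. By Step 1 and (\ref{crit}), $g$ is an unbranched covering of degree $D-1$ over $B$. It therefore has $D-1$ univalent inverse branches $\psi:B\to\Omega$ with disjoint images. By (\ref{lip}),
\begin{equation}\label{small}
|g_p-g|\le\tfrac52e^\eta|J|\le3\theta\varrho\qquad(p\in\hat U'\times\hat V').
\end{equation}
For real $p$ in the span we have $g_p(\xi(p))=0$, so $\xi(p)$ lies in one of the images. A branch whose image meets $\mathbb R$ commutes with complex conjugation, so its image meets $\mathbb R$ in an interval. Since $\xi(p)$ is monotone, the run splits into at most $D-1$ runs such that, on the span of each, $\xi(p)$ lies in a single image $\psi(B)$. Fix one of them.

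Let $m_p=(g_p-g)\circ\psi$, so that $g_p(\psi(w))=w+m_p(w)$. For $p\in\hat U'\times\hat V'$, (\ref{small}) and Rouch\'e's theorem show that this function has exactly one zero $w(p)$ in $B$, and $|w(p)|\le3\theta\varrho$. The zero is simple, so it is holomorphic in $p$ near that set. Define
\[
G(p)=H\big(p,\psi(w(p))\big).
\]
Then $G=\tilde S$ on the span of the chosen run, and $|G|\le3M$ by (\ref{3M}). Implicit differentiation gives
\[
G_{uv}=-\frac{\tau_1\tau_2e^{\omega_1+\omega_2}}{g_p'(\psi(w))},\qquad
\frac1{g_p'(\psi(w))}=\frac{\psi'(w)}{1+m_p'(w)},\qquad w=w(p).
\]
Cauchy's estimate gives $|m_p'(w)|\le4\theta$, so $|\log(1+m_p'(w))|\le5\theta$. A univalent function $f$ on the unit disc satisfies $|f''(\zeta)/f'(\zeta)|\le(4+2|\zeta|)/(1-|\zeta|^2)$ (Duren, 1983, Theorem 2.4). Hence $|\log(\psi'(w)/\psi'(0))|\le15\theta$. Together these give
\[
1/g_p'(\psi(w))=\psi'(0)e^{\omega_3},\qquad|\omega_3|\le20\theta=\eta .
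\]
The number $\psi'(0)$ is real, and it is positive because $g_p'\ge0$ at an interior minimizer. Thus $G$ is a $(3\eta,3M)$-model with $\tau=\tau_1\tau_2\psi'(0)$.

The total number of runs is $O(D^2\theta^{-1}\log(2M/\varepsilon))$, as claimed.
\end{proof}

\begin{thm}[Size of the value functions]\label{size}
Let $r\le1$, $0<\delta<1$ and $\Lambda=L+\log(n/\delta)$. For each $1\le t\le n$, the interval $Z$ can be divided into $(n\Lambda)^{O(\log n)}$ closed intervals, on each of which $W_t$ is within $\delta$ of a polynomial of degree $O(\Lambda)$.
\end{thm}

\begin{proof}
Let $S_{st}(u,v)$ be the minimum of $\sum_{i=s}^{t-1}h_i(z_i,z_{i+1})$ over points of $Z$ with $z_s=u$ and $z_t=v$. It is submodular by (T1). Choose $1\le M_0\le2^{O(L)}$ bounding every $|h_i|+2|u^2v|$ for complex $|u|,|v|\le3$. By Cauchy's estimate, each $W_t$ is $M_0$-Lipschitz. Put
\[
\kappa=\lceil\log_2n\rceil,\qquad\eta_k=3^{k-\kappa}/10,\qquad M_k=3^kM_0,\qquad\varepsilon=\delta/(8n).
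\]
We claim that for $k\le\kappa$ and $t-s\le2^k$, every chain in $Z^2$ splits into at most $N_k=(n\Lambda)^{O(k+1)}$ runs, on whose spans $S_{st}$ is within $(2^{k+1}-1)\varepsilon$ of an $(\eta_k,M_k)$-model.

Let $k=0$. The function $h_0$ is a model with $\tau=0$. For $i\ge1$ and $u\le\varepsilon/2$, the function $h_i+2u^2v$ is a model with $\tau=0$ that lies within $\varepsilon$ of $h_i$. Cover the remaining values of $u$ by $O(\Lambda/\eta_0)$ intervals with endpoint ratio at most $1+\eta_0/5$. On the disc of such an interval with centre $u_0$, we have $|\log(u/u_0)|\le\eta_0$. Since $\partial_u\partial_vh_i=-4u$, the function $h_i$ is itself a model there.

For the step from $k$ to $k+1$, we may assume $t-s\ge2$. Choose $s<j<t$ with $j-s,\,t-j\le2^k$. By (T2), the least minimizer $\xi(u,v)$ of $S_{sj}(u,\cdot)+S_{jt}(\cdot,v)$ is nondecreasing. A chain $(u_i,v_i)$ therefore yields two chains $(u_i,\xi_i)$ and $(\xi_i,v_i)$, where $\xi_i=\xi(u_i,v_i)$. Apply the claim to both. The common refinement of the two partitions has at most $2N_k$ runs.

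Let one of these runs have spans $U\times X$ and $X\times V$. Monotonicity gives $\xi(u,v)\in X$ on all of $U\times V$, so there
\[
S_{st}(u,v)=\min_{\xi\in X}\{S_{sj}(u,\xi)+S_{jt}(\xi,v)\}.
\]
Replace both terms by their models and apply Lemma \ref{elim}. The error is at most $2(2^{k+1}-1)\varepsilon+\varepsilon=(2^{k+2}-1)\varepsilon$. The number of runs is $N_k\cdot O(\Lambda^3/\eta_k)$, and $1/\eta_k\le n^{O(1)}$. This proves the claim.

Finally, $W_t(v)=S_{0t}(z_-,v)$. Apply the claim to the chain $(z_-,v_i)$, where the $v_i$ form a grid of $Z$ with spacing at most $\delta/M_0$. On the span $\{z_-\}\times V$ of a run, $W_t$ is within $\delta/2$ of a function that is holomorphic and bounded by $M_\kappa$ on $\hat V$. Its Taylor polynomial of degree $D$ has error at most $M_\kappa4^{-D}$ on $V$, so $D=O(\Lambda)$ suffices. Between consecutive runs, $W_t$ is within $\delta$ of a constant.
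\end{proof}

The partition just constructed uses the unknown minimizers. The algorithm needs only its existence.

\begin{thm}[Certified global solution]\label{main}
Let $0<r\le1$ and $0<\epsilon<1$. For all rational data, a deterministic algorithm computes, in $(n+L)^{O(\log n)}$ bit operations, a rational point $\bar\bz\in Z^n$ and rational piecewise polynomials $\phi_1,\dots,\phi_n$ such that
\[
F^d(\phi)\le\min_{Z^n}F\le F(\bar\bz)\le F^d(\phi)+\epsilon .
\]
In particular, $(\calP)$ can be solved within $\epsilon$ with the same bound on the running time.
\end{thm}

\begin{proof}
Put $\delta_t=16^{t-n}\epsilon/(5n)$. Let $D=O(n+L)$ and $N=(n+L)^{O(\log n)}$ be the bounds on the degree and on the number of intervals in Theorem \ref{size} for accuracy $\delta_0$. We construct $\phi_t$ with $\|\phi_t-W_t\|_\infty\le\delta_t$, starting from $\phi_0=0$. At a breakpoint, $\phi_t$ takes the smaller of its two values.

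Given $\phi_t$, let $f=\calB_t\phi_t$, so that $\|f-W_{t+1}\|_\infty\le\delta_t$. Process intervals $J$ as follows, beginning with $J=Z$.
\begin{enumerate}
\item Evaluate $f$ within $\delta_0$ at $2D^2+1$ equally spaced nodes of $J$, including its endpoints.
\item By linear programming, seek a polynomial $\pi$ of degree at most $D$ that is within $3\delta_t$ of these values.
\item If one is found and $|\pi-f|\le15\delta_t$ on $J$, set $\phi_{t+1}=\pi$ on $J$. Otherwise bisect $J$ and process both halves.
\end{enumerate}
Every accepted piece has error at most $16\delta_t=\delta_{t+1}$.

Suppose that $W_{t+1}$ is within $\delta_0$ of a polynomial $\pi^*$ of degree at most $D$ on $J$. Then $\pi^*$ is feasible in step 2, and every feasible $\pi$ satisfies $|\pi-\pi^*|\le6\delta_t$ at the nodes. Each point of $J$ is within $|J|/(4D^2)$ of a node. Markov's inequality $\|p'\|_J\le2D^2\|p\|_J/|J|$ then gives $\|\pi-\pi^*\|_J\le12\delta_t$. Hence $|\pi-f|\le14\delta_t$, and $J$ is accepted.

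A rejected interval must therefore have a breakpoint of the partition in Theorem \ref{size} in its interior, and must be longer than $\delta_0/M_0$. There are at most $N$ such intervals on each of $O(n+L)$ bisection levels. So $O(N(n+L))$ intervals are processed for each $t$.

The nodes and the rounded values have $O(n+L)$ bits. The coefficients returned in step 2 thus have length polynomial in $n+L$, independently of $t$. Step 1 minimizes one univariate polynomial for each piece of $\phi_t$. The test in step 3 is a first-order sentence over the reals with a fixed number of variables. Such sentences can be decided in time polynomial in their length, degrees and coefficient sizes (Renegar, 1992). This gives the stated running time.

Put $\delta=\delta_n$. Choose $\bar z_n$ minimizing $\phi_n$ within $\delta$. For $t=n-1,\dots,1$, choose $\bar z_t$ minimizing $\phi_t+h_t(\cdot,\bar z_{t+1})$ within $\delta$. These points can be taken from one fixed grid with polynomially many bits. Then
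\[
W_n(\bar z_n)\le\min F+3\delta,\qquad W_t(\bar z_t)+h_t(\bar z_t,\bar z_{t+1})\le W_{t+1}(\bar z_{t+1})+3\delta .
\]
Summing gives $F(\bar\bz)\le\min F+3n\delta$, and (\ref{dual}) gives the stated inequalities. For $(\calP)$, multiply the tolerance by $\min(1,2r^2/\alpha)$.
\end{proof}

\section{NP-Hardness of Problem $(\calP)$ for $r>1$}

For $r>1$, the turning point $z=0$ lies inside $Z$, and a suitable sequence of catches can stretch and fold a small interval repeatedly. We use this to encode the NP-complete problem {\sc Partition} (Garey and Johnson, 1979): given positive integers $a_1,\dots,a_N$, decide whether $\sum\pm a_i=0$ for some choice of signs.

Storing information in the digits of a point is a standard device (Moore, 1990). Here, however, the dynamics is deterministic and each cost sees only the current state. The first lemma gets around this by writing every partial sum four times. Auxiliary letters in this section are independent of those in Section 3.

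Let $\Theta(v)=2|v|-1$ and $T(x)=2x^2-1$. Both maps send $[-1,1]$ onto itself, and they are conjugate there through $x=\sin(\pi v/2)$.

\begin{lem}\label{tent}
From an instance of {\sc Partition}, one can compute in polynomial time an integer $m=O(\log(2\sum a_i))$ and rational polynomials $g_0,\dots,g_{5N}$ of degree at most four with the following properties. For $v_0\in[-1,1]$, write $v_j=\Theta^{mj}(v_0)$ and $\Phi=\sum_jg_j(v_j)$.
\begin{itemize}
\item[(a)] If the instance is solvable, then some $v_0$ has $\Phi=0$ and all $|v_j|\le1/4$.
\item[(b)] Otherwise, $\Phi\ge7$ whenever all $|v_j|\le1/2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M=2^m$ be the least power of two with $M\ge16\sum a_i+8$. The sawtooth graph of $\Theta^m$ gives
\[
Mv_j=o_j\pm v_{j+1},
\]
where the {\em digit} $o_j$ is odd, $|o_j|<M$, and the sign is $+$ exactly when $o_j\equiv-1\pmod4$. Any string of digits and any final value in $[-1,1]$ determine an orbit.

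Consider a {\em stage} $v_0,\dots,v_5$ and an integer $s$ with $|s|\le\sum a_i$. The stage {\em stores} $s$ if its last four digits equal $4s-1$. In that case
\begin{equation}\label{store}
M^iv_{5-i}=v_5+\mu_i(4s-1),\qquad\mu_i=\frac{M^i-1}{M-1},\qquad0\le i\le4 .
\end{equation}
The five numbers $\mu_i$ are distinct. By Vandermonde's determinant, for each $e\le4$ the powers $(v+\mu_io)^e$ span the forms of degree $e$ in $(v,o)$. Hence, for any rational polynomial in $(s,v_5)$ of total degree at most four, we can compute a sum of univariate quartics in $v_1,\dots,v_5$ that equals it whenever the stage stores $s$.

The stage {\em follows} $s$ if its first digit is $-1$ and it stores $s$, or if its first digit is $1$ and it stores $-s$. Put $\Delta=M^4+\mu_4$, which is odd. By (\ref{store}), these two cases give
\[
M^5v_0=4\mu_4s\mp(\Delta-v_5).
\]
Define
\[
Q(s,v)=\big((M^5v-4\mu_4s)^2-\Delta^2\big)^2,\qquad p(v)=v^2(2\Delta-v)^2 .
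\]
Then
\begin{equation}\label{zero}
Q(s,v_0)-p(v_5)=0\qquad\text{if the stage follows }s .
\end{equation}
Suppose that it does not follow $s$ and that $|v_5|\le1/2$. Then $M^5v_0$ is within $1/2$ of an odd integer other than $4\mu_4s\pm\Delta$. Its distances to these two odd integers are at least $3/2$ and sum to at least $2\Delta$. So $\sqrt{Q(s,v_0)}\ge3\Delta-9/4$, while $\sqrt{p(v_5)}\le\Delta+1/4$. Therefore
\begin{equation}\label{one}
Q(s,v_0)-p(v_5)\ge1 .
\end{equation}

Let stage $i$ consist of $v_{5i-5},\dots,v_{5i}$. Choose a sum $R_i$ of quartics in $v_{5i-4},\dots,v_{5i}$ such that, when stage $i$ stores $s$,
\[
R_i=Q(s+a_{i+1},v_{5i})\quad(i<N),\qquad R_N=s^2 .
\]
Let $B\ge1$ be a rational bound for $|p|$ and all $|R_i|$ on arguments in $[-1,1]$, obtained from their coefficients. Put $\omega=1/(8B)$ and
\[
\Phi_0=Q(a_1,v_0)+\sum_{i=1}^N\omega^{i-1}\big(\omega R_i-p(v_{5i})\big).
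\]
Start with $s_0=0$. Call stage $i$ correct if it follows $s_{i-1}+a_i$, and let $s_i=\pm(s_{i-1}+a_i)$ be the number that it then stores. If all stages are correct, (\ref{zero}) gives $\Phi_0=\omega^Ns_N^2$. The possible values of $s_N$ are exactly the sums $\sum\pm a_i$. If stage $i$ is the first incorrect one and all $|v_j|\le1/2$, then (\ref{zero}) and (\ref{one}) give
\[
\Phi_0\ge\omega^{i-1}\Big(1-\frac{2B\omega}{1-\omega}\Big)\ge\omega^N .
\]
Take $\Phi=7\omega^{-N}\Phi_0$. This proves (b). For (a), choose correct stages with $s_N=0$ and $v_{5N}=0$. Then $|v_j|\le(4\sum a_i+2)/M\le1/4$.
\end{proof}

\begin{lem}\label{cheb}
From an instance of {\sc Partition}, one can compute in polynomial time rational polynomials $f_0,\dots,f_J$, given by full coefficient lists, such that
\[
\Psi^*=\min_{|x|\le1}\Psi(x),\qquad\Psi(x)=\sum_{j=0}^Jf_j(T^j(x)),
\]
satisfies $\Psi^*\le0$ if the instance is solvable and $\Psi^*\ge5$ otherwise.
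\end{lem}

\begin{proof}
The Taylor coefficients of $(2/\pi)\arcsin x$ are nonnegative and sum to one. Truncating and rounding gives a rational polynomial $A$ of degree $O(k)$ with $|A|\le2$ on $[-1,1]$ and error at most $2^{-k}$ for $x^2\le1/2$. Let $J=5Nm$ and
\[
f_{mj}(x)=g_j(A(x))+(2x)^{2k},
\]
and let all other $f_j$ vanish. Recall that $x=\sin(\pi v/2)$. For a polynomially large $k$, three estimates hold.

If all $|v_j|\le1/2$, the use of $A$ changes $\Phi$ by at most $1/2$. If all $|v_j|\le1/4$, the terms $(2x)^{2k}$ sum to at most $1/2$, because $2\sin(\pi/8)<1$. If some $|v_j|>1/2$, one of these terms exceeds $2^k\ge6+\sum_j\max_{[-2,2]}|g_j|$.

By Lemma \ref{tent}, the minimum is at most $1$ in the solvable case and at least $6$ otherwise. Subtract $1$ from $f_0$.
\end{proof}

We next realize $T$ by harvested logistic steps, and the costs $f_j$ by a single affine function.

\begin{lem}\label{sim}
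Fix $r>1$ and an integer $\nu\ge2$. From $f_0,\dots,f_J$, one can compute in polynomial time a length $n$, rational numbers $k_1,\dots,k_{n-1}\ge-4^{-\nu}$ and a rational affine function $\ell$ such that the orbits of $z_{t+1}=z_t^2+k_t$ have the following properties.
\begin{itemize}
\item[(a)] Every orbit with all $|z_t|\le z_++1$ satisfies $\ell(\bz)\ge\Psi^*-1$.
\item[(b)] Some orbit in $Z^n$ satisfies $\ell(\bz)\le\Psi^*+1$ and $|z_n|\le1/2$.
\end{itemize}
\end{lem}

\begin{proof}
Constants may depend on $r$ and $\nu$. Let $D\ge1$ bound the degrees of the $f_j$, and let $R>10J$ be a large multiple of $20$. A {\em block} is a sequence of times with reference values $c_t$ equal to
\[
\underbrace{\tfrac12,\dots,\tfrac12}_{D},\ \tfrac14,\dots,2^{-\nu},\ 0,\ \underbrace{\tfrac23,\dots,\tfrac23}_{R}.
\]
Concatenate blocks numbered $-1,0,\dots,R/10$, and stop the last one at its zero. Put
\[
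\kappa=\prod_{i=2}^\nu2^{1-i},\qquad\rho=2\kappa^{-2}(3/4)^R .
\]
Set $k_t=c_{t+1}-c_t^2$ inside a block, and $k_t=\frac12-\frac49-\rho$ between blocks. For large $R$, the only negative value of $k_t$ is $-4^{-\nu}$. The deviations $\xi_t=z_t-c_t$ obey
\begin{equation}\label{dev}
\xi_{t+1}=2c_t\xi_t+\xi_t^2,
\end{equation}
except that $\rho$ is subtracted between blocks. Let $\rho x_j$ be the first deviation in block $j$.

{\em The map of one block.} If the square in (\ref{dev}) were omitted whenever $c_t\ne0$, a block would act by
\[
\rho x\mapsto\kappa\rho x\mapsto\kappa^2\rho^2x^2\mapsto2\rho x^2-\rho=\rho T(x).
\]
The true deviations are nonnegative after the zero, and the omitted squares are nonnegative. Hence
\begin{equation}\label{low}
x_{j+1}\ge-1\ \text{ always},\qquad x_{j+1}\ge T(x_j)\ \text{ if }x_j\ge0 .
\end{equation}
Let $|x_j|\le2$, and let $(D+R)\rho$ be small. Each step with $c_t\neq0$ differs from its linearization by the factor $1+\xi_t/(2c_t)$. Induction along the block shows that all deviations are $O(\rho)$ and all these factors are $1+O(\rho)$. Thus
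\begin{equation}\label{err}
|x_{j+1}-T(x_j)|\le e_R,\qquad e_R=O((D+R)\rho).
\end{equation}

{\em The cost.} The first $D$ deviations of a block are iterates of $\xi\mapsto\xi+\xi^2$. For $i<D$, let $p_i(\xi)$ be their $i$th forward difference at the start of the block. It is a linear combination of these deviations. We have $p_0(\xi)=\xi$ and $p_{i+1}(\xi)=p_i(\xi+\xi^2)-p_i(\xi)$, so the lowest term of $p_i$ is $i!\,\xi^{i+1}$. For complex $|\xi|\le1/(4D)$, the first $D$ iterates have modulus at most $1/(2D)$, and so $|p_i|\le2^i$. Cauchy's estimate gives, for $\rho\le1/(16D)$,
\begin{equation}\label{mono}
\Big|\frac{p_i(\rho x)}{i!\,\rho^{i+1}}-x^{i+1}\Big|\le(16D)^{D+1}\rho\qquad(|x|\le2).
\end{equation}
In $\sum_{j=0}^Jf_j(x_j)$, replace each monomial $x_j^{i+1}$ by the $i$th difference in block $j$, divided by $i!\,\rho^{i+1}$. The result is the affine function $\ell(\bz)$.

{\em Proof of (a).} By (\ref{low}), $x_0\ge-1$. Suppose that $x_0>1+2^{-R/10}$. For $x\ge1$ we have $T(x)-1\ge4(x-1)$ and $T(x)\ge x^2$. So (\ref{low}) gives $x_{R/20}\ge2$ and then $x_{R/10}\ge2^{2^{R/20}}$. For large $R$, this contradicts $|z_t|\le z_++1$.

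Thus $x_0$ is within $2^{-R/10}$ of some $x\in[-1,1]$. Since $|T'|\le8$ on $[-2,2]$, (\ref{err}) gives
\[
|x_j-T^j(x)|\le8^j(2^{-R/10}+e_R)\le1\qquad(0\le j\le J)
\]
for large $R$. Together with (\ref{mono}), this yields $|\ell(\bz)-\Psi(x)|\le1$ for large $R$.

{\em Proof of (b).} Let $x$ minimize $\Psi$, and start from $x_{-1}\in[-1,1]$ with $T(x_{-1})=x$. Then $|x_j-T^j(x)|\le8^{R/10+1}e_R$ for $0\le j\le R/10$. This bound decays exponentially in $R$, because $8^{1/10}<4/3$. All deviations are therefore $O(\rho)$, and $|\ell(\bz)-\Psi^*|\le1$ for large $R$. The orbit lies in $Z^n$ because $[0,2/3]$ lies in the interior of $Z$. Also $z_n=O(\rho)$.

Every error above is at most $2^{-cR}$, for a constant $c>0$, times a number whose logarithm is polynomial in the input size. A polynomially large $R$ therefore suffices.
\end{proof}

\begin{thm}[Hardness]\label{hard}
Fix rational numbers $r>1$ and $q,K,\alpha>0$. Given rational $I_t>0$, $C_t$ and $\epsilon>0$ in binary, it is NP-hard to compute the optimal value of $(\calP)$ within $\epsilon$. If $r^2>1+4q^2/\alpha$, this remains true when all catches $C_t$ are required to be positive.
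\end{thm}

\begin{proof}
Apply Lemmas \ref{cheb} and \ref{sim}. Append $j$ steps with $k_t=0$, and let $n$ denote the new length. Both conclusions of Lemma \ref{sim} persist, now with $|z_n|\le2^{-2^j}$ in (b). Write $\ell=\ell_0+\sum\ell_tz_t$, and put
\[
A=1+\sum_{t=0}^n|\ell_t|,\qquad\Gamma=(2z_++2)^nA,\qquad\lambda=\frac{\min(1,\beta)}{\Gamma^2(z_+A+3)} .
\]
Since $\log(1/\lambda)$ grows only linearly with $j$, a polynomially bounded $j$ ensures $\beta z_n^2\le\lambda$ for the orbit in (b).

Choose the data through (\ref{data}) so that
\[
d_t=k_t-\frac\beta2,\qquad b_1=-\frac{\lambda\ell_1}{2\beta},\qquad b_t=\frac12-\frac{\lambda\ell_t}{2\beta}\quad(t\ge2).
\]
With $e_t=z_{t+1}-z_t^2-k_t$, the $t$th process term of (\ref{F}) equals
\[
e_t^2+\beta(z_{t+1}-z_t^2-k_t)+\beta^2/4 .
\]
This cancels the square $\beta z_t^2$ in the observation term. Hence
\begin{equation}\label{ident}
F(\bz)=F_0+\sum_{t=1}^{n-1}e_t^2+\beta z_n^2+\lambda\ell(\bz),
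\end{equation}
where the rational constant $F_0$ can be computed in polynomial time. If the instance is solvable, the orbit in (b) gives $\min F\le F_0+2\lambda$.

Suppose that it is not solvable. Take any $\bz\in Z^n$, and let $e=\max|e_t|$. If $e>1/\Gamma$, then (\ref{ident}) gives
\[
F(\bz)-F_0\ge\Gamma^{-2}-\lambda z_+A\ge3\lambda .
\]
If $e\le1/\Gamma$, let $\bz'$ be the exact orbit starting at $z_1$. Induction gives $|z_t'-z_t|\le(2z_++2)^te\le1/A$. Lemma \ref{sim}(a) then applies to $\bz'$, and $\ell(\bz)\ge\ell(\bz')-1\ge3$. In both cases $F(\bz)\ge F_0+3\lambda$.

The value of $\min F$ within $\lambda/3$ therefore decides {\sc Partition}. Since $b_t\le1<z_+$, all $I_t$ are positive. Finally, $C_t>0$ is equivalent to $k_t>(1-r^2)/4+q^2/\alpha$. If the right side is negative, this holds for a sufficiently large fixed $\nu$.
\end{proof}

\section{Applications}

Two examples, both checked by hand, relate these results to the canonical dual method.

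\medskip\noindent{\bf Example 1.} Let $n=2$, $q=K=r=1$, $\alpha=18$, $I_1=11/10$ and $I_2=C_1=1/12$. Then $z_t=1-y_t$ and
\[
P=(z_1+\tfrac1{10})^2+(z_2-\tfrac{11}{12})^2+9(z_2-z_1^2-\tfrac1{12})^2 .
\]
Minimizing over real $z_2$ leaves
\[
\tfrac{127}{200}+z_1\big(\tfrac15-\tfrac12z_1+\tfrac9{10}z_1^3\big).
\]
By the arithmetic--geometric mean inequality, $\frac1{10}+\frac1{10}+\frac9{10}z_1^3\ge\frac35z_1$ for $z_1\ge0$. So $\min P=127/200$, attained at $\bz=(0,1/6)$.

Now average (\ref{xi}) over $\bz=(0,19/60)$ and $\bz=(1,19/60)$ with weights $5/6$ and $1/6$. The terms in $\sigma$ are nonpositive, and the mean process error is $-1/15$. For all multipliers in $\calS_a^+$, this gives
\[
P^d\le\tfrac{21}{100}+\tfrac9{25}+9\big(\tfrac1{15}\big)^2=\tfrac{122}{200}.
\]
The canonical dual thus has a gap of at least $1/40$ on an instance covered by Theorem \ref{main}.

\medskip\noindent{\bf Example 2.} For their two fisheries data sets, Ruan and Gao (2012) report $r=0.1875$ and $r=0.5729$. Both values lie in the range of Theorem \ref{main}.

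They also propose to minimize $P$ jointly over $\by$ and all $q,K,r>0$. That problem needs further restrictions. For any data, take $y_t=1/2$ and let $q,r\to0$ and $K\to\infty$. Then $P\to0$. The positive values reported there are therefore not global minima over the parameters.

\section{Concluding remarks}

For given parameters, global least squares fitting of the logistic equation takes quasi-polynomial time when $r\le1$ and is NP-hard for every $r>1$. The first range cannot be NP-hard, and the algorithm cannot be extended to any $r>1$, unless all of NP is solvable in quasi-polynomial time. The threshold is the point where the growth map ceases to be monotone on $[0,1]$. It lies well below the onset of chaos in the unharvested map, whose equilibrium is still stable for $1<r<2$.

The hardness concerns exponentially small tolerances, which is consistent with the grid methods cited in Section 1. The algorithm is a complexity result, and we make no claim about its practical speed. We leave open whether polynomial time is possible for $r\le1$, and whether hardness persists with positive catches when $1<r^2\le1+4q^2/\alpha$.

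\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Aubry, S. and Le Daeron, P.Y. (1983). The discrete Frenkel--Kontorova model and its extensions I. {\em Physica D} 8, 381--422.
\item Axelrod, B., Liu, Y.P. and Sidford, A. (2020). Near-optimal approximate discrete and continuous submodular function minimization. {\em Proc. SODA}; arXiv:1909.00171.
\item Bach, F. (2019). Submodular functions: from discrete to continuous domains. {\em Math. Program.} 175, 419--459.
\item Bellman, R. (1957). {\em Dynamic Programming}. Princeton University Press.
\item Bienstock, D. and Mu\~noz, G. (2018). LP formulations for polynomial optimization problems. {\em SIAM J. Optim.} 28, 1121--1150.
\item Del Pia, A. and Khajavirad, A. (2026). Treewidth and the complexity of box-constrained quadratic programs. arXiv:2609.35595.
\item Duren, P.L. (1983). {\em Univalent Functions}. Springer.
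\item Gao, D.Y., Ruan, N. and Latorre, V. (2014). Canonical duality-triality theory: bridge between nonconvex analysis/mechanics and global optimization in complex systems. arXiv:1410.2665.
\item Garey, M.R. and Johnson, D.S. (1979). {\em Computers and Intractability}. Freeman.
\item Gusfield, D. (1980). {\em Sensitivity Analysis for Combinatorial Optimization}. Ph.D. thesis, University of California, Berkeley.
\item Kato, T. (1976). {\em Perturbation Theory for Linear Operators}, 2nd ed. Springer.
\item Latorre, V. and Gao, D.Y. (2015). Global optimal trajectory in chaos and NP-hardness. arXiv:1512.08343.
\item Moore, C. (1990). Unpredictability and undecidability in dynamical systems. {\em Phys. Rev. Lett.} 64, 2354--2357.
\item Renegar, J. (1992). On the computational complexity and geometry of the first-order theory of the reals, Part I. {\em J. Symbolic Comput.} 13, 255--299.
\item Ruan, N. and Gao, D.Y. (2012). Canonical duality approach for nonlinear dynamical systems. arXiv:1206.2447.
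\item Topkis, D.M. (1978). Minimizing a submodular function on a lattice. {\em Oper. Res.} 26, 305--321.
\item Yomdin, Y. (2008). Analytic reparametrization of semi-algebraic sets. {\em J. Complexity} 24, 54--76.
\end{list}

\end{document}
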